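\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Large deviations of time-averaged squared displacements: the sharp Brownian bound, its range of universality, and a condensation transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tracked particles are commonly characterized by their time-averaged mean squared displacement (TAMSD), which scatters from one trajectory to the next. A recently proposed test rejects Brownian motion when large values of the TAMSD occur more often than a large-deviation bound allows. We show that the bound in use fails for Brownian motion itself at every lag $\Delta\ge2$ once the trajectory length $N$ is large, and we replace it by a bound with the exact exponent in any dimension. Our main result is the exact large-deviation rate for non-Gaussian diffusion at all lags $1\ll\Delta\ll N$. It covers every centered random walk whose steps have an exponential moment, as well as the diffusing-diffusivity model. The rate is Brownian for $\Delta\gg\sqrt N$. At shorter lags it stays Brownian if and only if the steps satisfy a sharp sub-Gaussian condition. Otherwise the deviation condenses into a vanishing fraction of the trajectory, through a first-order transition when $\Delta$ is of order $\sqrt N$. For diffusing diffusivity with correlation time $\tau$ and $1\ll\Delta\ll\sqrt N$, a relative excess $\varepsilon$ has probability $\exp[-(1+o(1))\sqrt{\varepsilon N/2\tau}]$.
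\end{abstract}

\maketitle

\section{Introduction}

A mean squared displacement that grows linearly in time does not identify Brownian motion (BM). Random walks with non-Gaussian steps share this property, as do tracers whose diffusivity fluctuates \cite{chub,seno}. To tell such processes apart from recorded positions $X(1),\ldots,X(N)$, one often studies the time-averaged mean squared displacement (TAMSD) at lag $\Delta$,
\begin{equation}
\overline{\delta^2(\Delta)}=\frac1{N-\Delta}\sum_{j=1}^{N-\Delta}|X(j+\Delta)-X(j)|^2,
\end{equation}
and its relative amplitude $\xi=\overline{\delta^2(\Delta)}/\langle\overline{\delta^2(\Delta)}\rangle$. The variance of $\xi$, the ergodicity breaking parameter, measures the typical scatter \cite{metz,uneyama}.

Thapa \emph{et al.} \cite{thapa} proposed to use the tail of $\xi$. They compare the observed frequency of $\xi-1>\varepsilon$ with an upper bound for BM due to Gajda \emph{et al.} \cite{gajda}, and find in simulations that several non-Gaussian models exceed it. They name two limitations: the bound is one-dimensional, and corresponding expressions for other processes are hard to obtain.

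For Gaussian processes much is known. The Laplace transform of the TAMSD is available \cite{greb,andreanov}, and stationary Gaussian quadratic forms have exact rate functions \cite{bryc,bgr} and prefactors \cite{bgl}. For non-Gaussian quadratic forms there are inequalities in terms of a sub-Gaussian constant \cite{hsu,skorski}, moment-based bounds \cite{xiao}, and moderate-deviation results \cite{djellout}. These do not give the exponent of $P(\xi-1>\varepsilon)$, and we know of no earlier determination of it for non-Gaussian motion at growing lag.

Here we determine this exponent. The Brownian bound is first corrected and made sharp, which needs only classical tools. We then show that a non-Gaussian trajectory can produce a large TAMSD in two ways: by a diffusive excess spread over the whole record, or by a localized burst. The competition between them decides which processes exceed the Brownian bound, and at which lags. Competition of this kind is familiar from sums of stretched-exponential variables \cite{nagaev,brosset} and from dynamical condensation \cite{smith,gueneau}. A sharp sub-Gaussian condition is also known to separate universal from localized deviations of the top eigenvalue of random matrices \cite{husson,cook}. Complete derivations are given in the Appendices.

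\section{Large deviations of the TAMSD}

We take the steps $\eta_i=X(i+1)-X(i)\in\mathbb R^d$ to be stationary, centered and uncorrelated, with positive definite covariance matrix $C$. The unit of length is chosen so that $\mathrm{tr}\,C=1$, and $c$ is the largest eigenvalue of $C$. We write
\begin{equation}
n=N-\Delta,\qquad R=\frac n\Delta,\qquad V_j=(B\eta)_j=\frac1\Delta\sum_{i=j}^{j+\Delta-1}\eta_i,\qquad W=\sum_{j=1}^n|V_j|^2 .
\end{equation}
Thus $V_j$ is the mean velocity in window $j$, and $\xi=W/R$. Throughout, $x=1+\varepsilon>1$ is fixed.

\subsection{The sharp bound for BM}

Let $f_\Delta(\omega)=[\sin(\Delta\omega/2)/(\Delta\sin(\omega/2))]^2$ and define
\begin{equation}
\Phi_\Delta(\theta)=-\frac{\Delta}{4\pi}\int_{-\pi}^{\pi}\ln\det[1-2\theta f_\Delta(\omega)C]\,d\omega,\qquad
I_\Delta(x)=\sup_{0\le\theta<1/(2c)}[\theta x-\Phi_\Delta(\theta)].
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that $\E\exp(\sum_iq_i\cdot\eta_i)\le\exp(\frac12\sum_iq_i\cdot Cq_i)$ for all finite sequences $(q_i)$, as is the case for BM. Then for all $N>\Delta\ge1$,}
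\begin{equation}\label{bound}
P(\xi>x)\le e^{-RI_\Delta(x)}.
\end{equation}
\emph{For BM at fixed $\Delta$, $-R^{-1}\ln P(\xi>x)\to I_\Delta(x)$ as $N\to\infty$.}
\medskip

The proof (Appendix \ref{appA}) combines the linearization of Ref.~\cite{hsu} with Jensen's inequality, and the limit is an instance of Refs.~\cite{bryc,bgr}. No eigenvalues of an $n\times n$ matrix are needed. For $d=1$ one has $I_1=(\varepsilon-\ln x)/2$, and $I_2=(1-r)/r+2\ln[(1+r)/2]$ with $r=(\sqrt{1+8/x}-1)/2$.

Since $f_\Delta(\omega/\Delta)\le\min(1,\pi^2/\omega^2)$ for $|\omega|\le\pi\Delta$, dominated convergence gives, as $\Delta\to\infty$,
\begin{equation}
\Phi_\Delta(\theta)\to\Phi(\theta)=-\frac1{4\pi}\int_{-\infty}^\infty\ln\det\Big[1-2\theta\,\frac{\sin^2(\omega/2)}{(\omega/2)^2}\,C\Big]d\omega .
\end{equation}
We call $I(x)=\sup_{0\le\theta<1/(2c)}[\theta x-\Phi(\theta)]$ the \emph{Brownian rate}. We have $\Phi'(0)=1$, and $\Phi'$ diverges at $1/(2c)$. Hence $I$ vanishes on $[0,1]$ and is strictly convex on $[1,\infty)$, where its slope increases from $0$ to $1/(2c)$.

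\subsection{Comparison with the earlier bound}

For one-dimensional BM with diffusivity $D$, Eq.~(3) of Ref.~\cite{thapa} reads
\begin{equation}\label{old}
P(\xi-1>\varepsilon)\le\exp\Big[-\frac{\nu}{\bar\lambda^2}\,\mathcal H\Big(\frac{2Dn\Delta\bar\lambda\,\varepsilon}{\nu}\Big)\Big],\qquad \nu=\tfrac43nD^2\Delta(\Delta+1)(2\Delta+1).
\end{equation}
Here $\mathcal H(u)=1+u-\sqrt{1+2u}$, and $\bar\lambda$ is twice the largest eigenvalue of the covariance matrix $\Sigma$ of the lag-$\Delta$ displacements, so $\bar\lambda$ stays bounded as $N\to\infty$. Using $\Phi_\Delta''(0)=2(2\Delta^2+1)/(3\Delta^2)$, the exponents in \eqref{old} and \eqref{bound}, divided by $n$, are respectively
\begin{equation}
\frac{3\Delta\,\varepsilon^2}{2(\Delta+1)(2\Delta+1)}+O(\varepsilon^3)\qquad\text{and}\qquad\frac{3\Delta\,\varepsilon^2}{4(2\Delta^2+1)}+O(\varepsilon^3).
\end{equation}
The first coefficient exceeds the second when $(2\Delta-1)(\Delta-1)>0$, and their ratio tends to two at long lags. The second exponent is exact. Therefore, for every $\Delta\ge2$ and all sufficiently small $\varepsilon$, BM violates \eqref{old} by a factor exponentially large in $N$.

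The general inequality of Ref.~\cite{gajda} is correct, but it requires $\nu\ge2\,\mathrm{tr}\,\Sigma^2$. In the evaluation of this trace for BM, the entries on only one side of the diagonal were counted. Replacing $(\Delta+1)(2\Delta+1)$ by $2(2\Delta^2+1)$ repairs \eqref{old}. At $\Delta=1$ the bound is valid but weaker than \eqref{bound}, since $\mathcal H(\varepsilon)<\varepsilon-\ln(1+\varepsilon)$.

\section{Processes for large-deviation analysis}

We describe a non-Gaussian process by a convex, lower semicontinuous function $\Lambda:\mathbb R^d\to[0,\infty]$ with $\Lambda(q)=\frac12q\cdot Cq+o(|q|^2)$ near $q=0$. Its Legendre transform is $\Lambda^*$. We assume the following.
\begin{itemize}
\item[(H1)] $\E\exp(\sum_iq_i\cdot\eta_i)\le\exp[\sum_i\Lambda(q_i)]$ for all finite sequences $(q_i)$.
\item[(H2)] The process $m^{-1/2}\sum_{1\le i\le mt}\eta_i$ converges in law, as $m\to\infty$, to a BM $Z(t)$ with covariance $C$.
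\item[(H3)] For $0=t_0<\cdots<t_k$, the mean velocities $v_l$ over the intervals $mt_{l-1}<i\le mt_l$ jointly obey the large-deviation lower bound for open sets, with speed $m$ and rate $\sum_l(t_l-t_{l-1})\Lambda^*(v_l)$.
\item[(H4)] For each $p>1$ there is an $\ell$ such that $P(\bigcap_bE_b)\ge\prod_bP(E_b)^p$ whenever the events $E_b$ depend on steps in intervals separated by gaps of at least $\ell$.
\end{itemize}
An important parameter is the optimal sub-Gaussian constant
\begin{equation}
s^2=\sup_{q\ne0}\frac{2\Lambda(q)}{|q|^2}\in[c,\infty].
\end{equation}

\subsection{Random walks}

Let the steps be independent, and let $\Lambda(q)=\ln\E e^{q\cdot\eta_1}$ be finite near $q=0$. Then (H1) and (H4) follow from independence, (H2) is Donsker's theorem, and (H3) is Cram\'er's theorem \cite{dz}. This class includes continuous time random walks with exponential waiting times and Gaussian jumps.

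\subsection{Diffusing diffusivity}

The minimal diffusing-diffusivity (DD) model \cite{seno} in $d=1$ is
\begin{equation}
dX=\sqrt{2Y^2}\,dw_1,\qquad dY=-(Y/\tau)\,dt+\sigma\,dw_2,
\end{equation}
with independent Wiener processes $w_1,w_2$ and stationary $Y$. Time is measured in sampling intervals, and our unit of length means $\sigma^2\tau=1$. Appendix \ref{appF} verifies (H1)--(H4) with
\begin{equation}\label{dd}
\Lambda(q)=\frac{1-\sqrt{1-2\tau q^2}}{2\tau},\qquad \Lambda^*(v)=\frac{\sqrt{1+2\tau v^2}-1}{2\tau},
\end{equation}
where $\Lambda=\infty$ for $2\tau q^2>1$.

\section{Results}

\subsection{The rate function at all long lags}

A burst is described by a velocity profile $v(t)$, with $t$ in units of the lag. We take $v$ to be a step function with finitely many steps and compact support, and set
\begin{equation}\label{J}
\bar v(t)=\int_t^{t+1}v(t')\,dt',\qquad \mathcal A(v)=\int|\bar v|^2dt,\qquad
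J(a)=\inf\Big\{\int\Lambda^*(v)\,dt:\ \mathcal A(v)\ge a\Big\}.
\end{equation}
Such a burst adds about $\Delta\mathcal A(v)$ to $W$, at a cost $\Delta\int\Lambda^*(v)\,dt$ in log-probability. Define
\begin{equation}
J_0(y)=\frac y{2c},\qquad J_\kappa(y)=\frac{J(\kappa y)}\kappa\quad(0<\kappa<\infty),\qquad J_\infty(y)=\frac y{2s^2}.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (H1)--(H4). Let $\Delta\to\infty$ and $N/\Delta\to\infty$, with $N/\Delta^2\to\kappa\in[0,\infty]$. Then}
\begin{equation}\label{main}
-\frac\Delta N\ln P(\xi>x)\ \longrightarrow\ I_\kappa(x)=\min_{0\le y\le x-1}\big[I(x-y)+J_\kappa(y)\big].
\end{equation}

The proof is in Appendices \ref{appB}--\ref{appD}. The first term is the cost of a Brownian background of amplitude $x-y$. The second is the cost of a condensate that supplies the remaining amount $y$.

\subsection{Universality and condensation}

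\noindent\textbf{Corollary.} \emph{The rate in \eqref{main} has the following properties.}
\begin{itemize}
\item[(i)] \emph{If $\kappa=0$, that is, $\Delta\gg\sqrt N$, then $I_\kappa=I$.}
\item[(ii)] \emph{If $\kappa>0$, then $I_\kappa=I$ holds for all $x$ if and only if $s^2=c$.}
\item[(iii)] \emph{If $0<\kappa<\infty$ and $s^2>c$, there is an $x_c\in(1,\infty)$ such that $I_\kappa=I$ for $x\le x_c$ and $I_\kappa<I$ for $x>x_c$. At $x_c$ the optimal $y$ jumps away from zero, and the slope of $I_\kappa$ drops discontinuously.}
\item[(iv)] \emph{If $\kappa=\infty$ and $s^2>c$, put $x_c=\Phi'(1/(2s^2))$. Then $I_\infty=I$ for $x\le x_c$, and $I_\infty(x)=I(x_c)+(x-x_c)/(2s^2)$ for $x>x_c$.}
\end{itemize}

The proof is in Appendix \ref{appB}. For a random walk with isotropic covariance, $s^2=c$ is exactly the hypothesis of Theorem 1. If $s^2>c$, part (iv) shows that \eqref{bound} fails by an exponentially large factor for some $N$, $\Delta$ and $x$. Hence \emph{such a walk obeys the Brownian bound \eqref{bound} for all $N,\Delta,\varepsilon$ if and only if $\Lambda(q)\le\frac12q\cdot Cq$ for all $q$.}

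As an example, the nearest-neighbor walk on $\mathbb Z^d$ has $c=1/d$ and $e^{\Lambda(q)}=d^{-1}\sum_l\cosh q_l$. At fixed $|q|$ this is largest along an axis, where it equals $1+(\cosh|q|-1)/d$. Comparing Taylor coefficients with those of $e^{|q|^2/(2d)}$ shows that $s^2=c$ for $d\le3$, while the quartic term gives $s^2>c$ for $d\ge4$. This walk therefore obeys the Brownian bound at all lags precisely in dimensions up to three.

\subsection{Processes with exponential tails}

When $s=\infty$ and $\kappa=\infty$, the rate \eqref{main} vanishes and the probability decays more slowly. Let $q_c$ be the supremum of the radii of centered balls on which $\Lambda$ is finite, and add one assumption.
\begin{itemize}
\item[(H5)] $q_c<\infty$, and for each $q>q_c$ there are an integer $m$ and a unit vector $e$ such that $P(e\cdot(\eta_1+\cdots+\eta_m)>z)\ge e^{-qz}$ for all large $z$.
\end{itemize}

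\noindent\textbf{Theorem 3.} \emph{Assume (H1)--(H5), and let $\Delta\to\infty$ with $N/\Delta^2\to\infty$. Then}
\begin{equation}\label{stretched}
\ln P(\xi-1>\varepsilon)=-(1+o(1))\,q_c\sqrt{\varepsilon N}.
\end{equation}

The proof is in Appendix \ref{appE}. The exponent does not depend on the lag. For Laplace-distributed steps in $d=1$, $q_c=\sqrt2$.

For the DD model $q_c=1/\sqrt{2\tau}$, which gives the law stated in the abstract. Rescaling $v\to v/\sqrt\tau$ in \eqref{dd} and \eqref{J} shows that $I_\kappa$ depends on $\kappa$ and $\tau$ only through the product $\kappa\tau$. The crossover from \eqref{stretched} to the Brownian rate thus occurs at
\begin{equation}
\Delta\sim\sqrt{N\tau},
\end{equation}
the geometric mean of the measurement time and the correlation time of the diffusivity.

\section{Discussion and Conclusion}

The bound \eqref{bound} can replace the earlier one in the test of Ref.~\cite{thapa}. It holds for finite trajectories in any dimension, and its exponent cannot be improved. Theorems 2 and 3 supply exact exponents for a broad class of non-Gaussian alternatives.

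They also show what the test can detect. By (H2), displacements become Gaussian as soon as the lag is long. The tail of the TAMSD retains non-Gaussian information much longer, up to lags of order $\sqrt N$, and beyond them it loses this information at exponential order. Walks with $\Lambda(q)\le\frac12q\cdot Cq$ never exceed the bound at any lag, however non-Gaussian their steps are.

Several limitations remain. Theorems 2 and 3 give no prefactors, and $J$ is in general known only through \eqref{J}. We normalize $\xi$ by the true mean, so an application must allow for the error of an estimated mean. Fractional BM and walks with scale-free waiting times lie outside our assumptions. Finally, the failure of \eqref{old} is a statement about long trajectories. We have not re-analyzed the data of Ref.~\cite{thapa}.

\appendix

\section{Derivation of the Brownian bound}\label{appA}

For $\mathbb R^d$-valued sequences, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $\ell^2$ product and norm, and $g_T$ is the restriction of $g$ to a set $T$. The adjoint of $B$ is $(B^\dagger g)_i=\Delta^{-1}\sum_{j=i-\Delta+1}^ig_j$, so
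\begin{equation}
(g,V)=(B^\dagger g,\eta),\qquad \|B^\dagger g\|_\infty\le\|g\|/\sqrt\Delta .
\end{equation}
We fix $q_0,\lambda_0>0$ with $\Lambda(q)\le\lambda_0$ for $|q|\le q_0$. Then $\Lambda^*(v)\ge q_0|v|-\lambda_0$.

Let $g$ be a standard Gaussian vector supported on a finite set $T$. For any positive definite $C$ and $0\le\theta<1/(2c)$,
\begin{equation}\label{gauss}
\ln\E_g\,e^{\theta(B^\dagger g,\,CB^\dagger g)}=-\tfrac12\ln\det[1-2\theta(BB^\dagger)_T\otimes C]\le\frac{|T|}\Delta\Phi_\Delta(\theta).
\end{equation}
To see the inequality, note that the scalar operator $BB^\dagger$ is a convolution with symbol $f_\Delta$. A normalized eigenvector $\varphi$ of its restriction to $T$ has eigenvalue $\int f_\Delta|\hat\varphi|^2d\omega/2\pi$. Apply Jensen's inequality to the convex function $u\mapsto-\ln\det(1-2\theta uC)$, and sum over an eigenbasis using $\sum_\varphi|\hat\varphi(\omega)|^2=|T|$.

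For $T=\{1,\ldots,n\}$ we have $e^{\theta W}=\E_g\,e^{\sqrt{2\theta}(g,V)}$. Hence (H1) gives
\begin{equation}\label{hs}
\E e^{\theta W}\le\E_g\exp\sum_i\Lambda\big(\sqrt{2\theta}\,(B^\dagger g)_i\big).
\end{equation}
For quadratic $\Lambda$, \eqref{gauss}, \eqref{hs} and Markov's inequality prove \eqref{bound}.

For BM, \eqref{hs} is an equality, and Szeg\H o's theorem gives $R^{-1}\ln\E e^{\theta W}\to\Phi_\Delta(\theta)$ for $\theta<1/(2c)$. Since $\Phi_\Delta'$ diverges at $1/(2c)$, exponential tilting gives the matching lower bound \cite{bgr,dz}. This proves Theorem 1.

We also need the continuous-time version. With $W^{(L)}=\int_0^L|Z(t+1)-Z(t)|^2dt$,
\begin{equation}\label{cont}
\lim_{L\to\infty}L^{-1}\ln P(W^{(L)}>xL)=-I(x),\qquad x>1.
\end{equation}
This is the large-deviation principle of Ref.~\cite{bryc} for the time average of the square of a stationary Gaussian process with bounded spectral density. It is applied to the independent components of $Z(t+1)-Z(t)$ along the eigenvectors of $C$, whose cumulant generating functions add.

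\section{Properties of the condensate cost}\label{appB}

\subsection{Bounds and limits}

The function $J$ is nondecreasing. It is subadditive, because two profiles can be placed far apart. We claim that
\begin{equation}\label{Jprop}
\frac a{2s^2}\le J(a)\le\frac a{2c},\qquad\lim_{a\to0}\frac{J(a)}a=\frac1{2c},\qquad\lim_{a\to\infty}\frac{J(a)}a=\frac1{2s^2}.
\end{equation}
In particular, $J$ is Lipschitz continuous.

Legendre duality gives $\inf_{v\neq0}\Lambda^*(v)/|v|^2=1/(2s^2)$. Together with $\mathcal A(v)\le\int|v|^2dt$, this proves the lower bound. A constant velocity $v$ of duration $1+a/|v|^2$ shows that $J(a)\le(1+a/|v|^2)\Lambda^*(v)$, which gives the limit $a\to\infty$. Letting $v\to0$ along the top eigenvector of $C$, where $\Lambda^*(v)\sim|v|^2/(2c)$, gives the upper bound.

For the limit $a\to0$, fix $c'>c$ and a profile with $\mathcal A(v)\ge a$. Put $u=\bar v/\sqrt{\mathcal A(v)}$ and $q(t)=(\sqrt a/c')\int_{t-1}^tu$. Then $|q|\le\sqrt a/c'$, $\int|q|^2\le a/c'^2$ and $\int q\cdot v\ge a/c'$. For small $a$ we have $\Lambda(q)\le c'|q|^2/2$, so
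\[
\int\Lambda^*(v)\ge\int[q\cdot v-\Lambda(q)]\ge a/(2c').
\]

\subsection{Proof of the Corollary}

If $\kappa=0$ or $s^2=c$, then $J_\kappa(y)=y/(2c)$. Since $I'<1/(2c)$, the minimum in \eqref{main} is at $y=0$. For $\kappa=\infty$ and $s^2>c$, the minimum is at $y=\max(0,x-x_c)$, because $I'(x_c)=1/(2s^2)$. This proves (i), (iv) and the ``if'' part of (ii). The ``only if'' part follows from (iii) and (iv).

For (iii), the set of $x$ with $I_\kappa(x)<I(x)$ is open. It contains all large $x$, because $I(x)/x\to1/(2c)$ whereas $J_\kappa(x-1)/x\to1/(2s^2)$. It is a half-line $(x_c,\infty)$, because $I(x)-I(x-y)$ increases with $x$.

For $1\le x\le x_c+1$ we have $I'(x)\le I'(x_c+1)<1/(2c)$. By the limit $a\to0$ in \eqref{Jprop}, there is a $y_0>0$ such that on this interval every $y\in(0,y_0)$ does strictly worse than $y=0$. Hence $x_c\ge1+y_0$, and by compactness there is a minimizer $y_*\ge y_0$ at $x_c$. Keeping $y=y_*$ for $x>x_c$ shows that the right slope of $I_\kappa$ at $x_c$ is at most $I'(x_c-y_*)<I'(x_c)$.

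\subsection{A discrete dual estimate}

A \emph{cell} is a set of at most $\Delta$ consecutive indices.

\medskip\noindent\textbf{Lemma.} \emph{Given $k,a_0,\gamma>0$, there is an $r_0$ such that the following holds for all large $\Delta$. If $u$ is supported on at most $k$ cells, $\|u\|^2=\Delta$ and $0\le a\le a_0$, then some $r\in[0,r_0]$ satisfies}
\begin{equation}\label{dual}
r\sqrt a-\frac1\Delta\sum_i\Lambda\big(r(B^\dagger u)_i\big)\ge J(a)-\gamma .
\end{equation}

\noindent\emph{Proof.} Choose $\zeta>0$ so that $J(b^2)$ changes by at most $\gamma/2$ when $b\in[0,\sqrt{a_0}]$ changes by at most $3\zeta$. If $J(a)\le\gamma$, take $r=0$. Otherwise $\sqrt a>3\zeta$. Let $i$ range over the support of $\phi=B^\dagger u$, which has at most $2k\Delta$ elements, and set
\[
M(b)=\inf\Big\{\frac1\Delta\sum_i\Lambda^*(v_i):(\phi,v)=b\Delta\Big\},\qquad
\psi_b(r)=rb-\frac1\Delta\sum_i\Lambda(r\phi_i).
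\]
The function $M$ is convex and nonnegative with $M(0)=0$, so it is nondecreasing for $b\ge0$. Its Legendre transform is $\Delta^{-1}\sum_i\Lambda(r\phi_i)$. Therefore $\sup_{r\ge0}\psi_b(r)$ is the lower semicontinuous hull of $M$ at $b\geq0$. For $b=\sqrt a-\zeta$ it is at least $M(\sqrt a-2\zeta)$.

We show that $M(\sqrt a-2\zeta)\ge J(a)-\gamma/2$. It suffices to consider admissible $v$ with cost at most $J(a_0)$. These satisfy $\sum_i|v_i|\le K\Delta$ with $K=[J(a_0)+2k\lambda_0]/q_0$. The Cauchy--Schwarz inequality gives $\|Bv\|/\sqrt\Delta\ge\sqrt a-2\zeta$. The profile $v(t)=v_{\lfloor\Delta t\rfloor}$ has the same cost, and for $j=\lfloor\Delta t\rfloor$,
\[
|\bar v(t)-(Bv)_j|\le(|v_j|+|v_{j+\Delta}|)/\Delta .
\]
Thus $\sqrt{\mathcal A(v)}\ge\|Bv\|/\sqrt\Delta-2K/\sqrt\Delta\ge\sqrt a-3\zeta$ for large $\Delta$, and the cost is at least $J(a)-\gamma/2$.

Consequently $\psi_b(r)\ge J(a)-\gamma>0$ for some $r\ge0$. Put $r_0=J(a_0)/\zeta$. If $r\le r_0$, then \eqref{dual} follows. If $r>r_0$, concavity and $\psi_b(0)=0$ give $\psi_b(r_0)\ge0$, so $\psi_{\sqrt a}(r_0)\ge\zeta r_0\ge J(a)$. \hfill$\square$

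\section{Lower bound on the deviation probability}\label{appC}

\subsection{One burst}

Let $v$ be a profile of finite cost with $\mathcal A(v)>a$. Put $u=\bar v/\sqrt{\mathcal A(v)}$ and $\phi(t)=\int_{t-1}^tu$, so that $\int\phi\cdot v=\sqrt{\mathcal A(v)}$. After a translation, $v$, $u$ and $\phi$ are supported inside an interval $(0,K)$. The sequence $g_j=u(j/\Delta)$ satisfies $\|g\|^2\sim\Delta$ and $(B^\dagger g)_i=\phi(i/\Delta)+o(1)$ uniformly in $i$.

Fix $\gamma>0$. Approximate $\phi$ within $\delta/2$ by a step function $\tilde\phi$, on a partition of $[0,K]$ that refines that of $v$. Write $B^\dagger g=\tilde q+q'$ with $\tilde q_i=\tilde\phi(i/\Delta)$, so that $\|q'\|_\infty\le\delta$ for large $\Delta$. For small $\delta$, (H3) gives
\[
P\big((\tilde q,\eta)>\Delta[\sqrt{\mathcal A(v)}-\gamma]\big)\ge e^{-\Delta[\int\Lambda^*(v)+o(1)]}.
\]
Applying (H1) to $-q_0q'/\delta$ gives
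\[
P\big((q',\eta)<-\gamma\Delta\big)\le e^{-\Delta(\gamma q_0/\delta-K\lambda_0)},
\]
which is negligible in comparison when $\delta$ is small. Now use $\|V_{\mathrm{supp}\,g}\|\ge(g,V)/\|g\|$, take $\gamma$ small, and optimize over $v$ using the continuity of $J$. We conclude that for any $a,\gamma>0$ and all large $\Delta$, a stretch of $O(\Delta)$ steps contributes more than $a\Delta$ to $W$ with probability at least $e^{-\Delta[J(a)+\gamma]}$.

\subsection{Bursts and background together}

Fix $y\in[0,x-1]$, $x_1>x-y$, $\gamma>0$ and $p>1$. For $\kappa=0$ take $y=0$ and no burst. For $0<\kappa<\infty$ use one burst with $a>\kappa y$. For $\kappa=\infty$ use $\lceil yR/(a\Delta)\rceil$ bursts with a fixed large $a$. Separate the bursts by gaps of $\Delta$ steps. In every case they occupy $o(n)$ steps and contribute at least $yR$ to $W$.

Fill the rest of the trajectory with $(1+o(1))R/(L+2)$ blocks of $L\Delta$ windows, repeated with period $(L+2)\Delta$. By (H2), the contribution $W_b$ of one block converges in law to $W^{(L)}$. By \eqref{cont}, for large $L$ and then large $\Delta$,
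\[
P(W_b>x_1L)\ge e^{-L[I(x_1)+\gamma]}.
\]
Take $L$ so large that also $x_1L/(L+2)>x-y$. If all burst and block events occur, then $W>xR$ for large $N$. The gaps tend to infinity, so (H4) gives
\[
\limsup\big[-R^{-1}\ln P(\xi>x)\big]\le p\,[I(x_1)+\gamma+\Gamma].
\]
Here $\Gamma$ equals $0$, $[J(a)+\gamma]/\kappa$ and $y[J(a)+\gamma]/a$ in the three cases. Let $p\downarrow1$, $\gamma\downarrow0$ and $x_1\downarrow x-y$. Let also $a\downarrow\kappa y$ for finite $\kappa$, and $a\to\infty$ for $\kappa=\infty$. By \eqref{Jprop}, minimizing over $y$ bounds the upper limit by $I_\kappa(x)$.

\section{Upper bound on the deviation probability}\label{appD}

This Appendix uses only (H1). For $\gamma\in(0,1)$, choose $\rho>0$ such that $\Lambda(q)\le\frac12(1+\gamma)q\cdot Cq$ for $|q|\le\rho$.

\subsection{Splitting the trajectory}

Fix $h>0$ and an integer $L$. Cut the windows $1,\ldots,n$ into cells of length $\Delta$, the last one possibly shorter. On the event $W>xR$, put $U=tV_{\{1,\ldots,n\}}$ with $t\in(0,1)$ chosen so that $\|U\|^2=xR$. Call a cell \emph{heavy} if the squared norm of $U$ on it exceeds $h$.

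For $m=1,\ldots,L$, the sets of cells at distance exactly $m$ from the heavy cells are disjoint. One of them therefore carries at most $xR/L$ of $\|U\|^2$. For this $m$, let $S$ be the union of the cells at distance less than $m$, and $T$ the union of those at distance greater than $m$. If no cell is heavy, $S$ is empty and $T$ contains all windows. Then
\begin{equation}\label{split}
\|U_S\|^2+\|U_T\|^2\ge xR(1-1/L),\qquad\|B^\dagger U_T\|_\infty\le\sqrt{2h/\Delta}.
\end{equation}
The second inequality holds because the $\Delta$ windows containing a given step meet at most two cells.

The set $S$ consists of at most $k=2LxR/h$ cells and determines $T$, so there are at most $(R+2)^k$ possible pairs $(S,T)$. A full cell separates $S$ from $T$. Hence $B^\dagger$ maps sequences supported on $S$ and on $T$ to sequences with disjoint supports.

\subsection{Two test functions}

For a deterministic pair $(S,T)$, let $g$ and $g'$ be standard Gaussian vectors on $T$ and $S$. With $\beta=\Delta^{1/4}$ define
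\begin{align}
F_T&=\E_g\Big[e^{\sqrt{2\theta}(g,V)}\,\mathbf 1\{\sqrt{2\theta}\,\|B^\dagger g\|_\infty\le\rho\}\Big],\\
G_S&=\E_{g'}\exp\Big[\beta(g',V)-\sum_i\Lambda\big(\beta(B^\dagger g')_i\big)\Big],
\end{align}
and $G_\emptyset=1$. The supports are disjoint, so (H1) and \eqref{gauss} give, for $(1+\gamma)\theta<1/(2c)$,
\begin{equation}\label{mean}
\E F_T\le e^{R\Phi_\Delta((1+\gamma)\theta)},\qquad\E[F_TG_S]\le e^{R\Phi_\Delta((1+\gamma)\theta)}.
\end{equation}
We now bound both functions from below on the event that the splitting produces the pair $(S,T)$. Both bounds come from shifting the Gaussian vector, a device also used in Ref.~\cite{catoni}.

By the symmetry $g\to-g$, the exponential in $F_T$ may be replaced by a hyperbolic cosine. Replacing $V$ by $U$ therefore does not increase $F_T$. Completing the square gives
\begin{equation}\label{F}
F_T\ge e^{\theta\|U_T\|^2}P_g\big(\|\sqrt{2\theta}B^\dagger g+2\theta B^\dagger U_T\|_\infty\le\rho\big)\ge\tfrac12e^{\theta\|U_T\|^2}.
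\end{equation}
The last step holds for large $N$ provided that
\begin{equation}\label{cond}
2\theta\sqrt{2h/\Delta}\le\rho/2,\qquad \theta\,(\ln N)/\Delta\to0 .
\end{equation}
Indeed, the first condition controls the shift by \eqref{split}. The second controls the maximum of at most $dN$ Gaussian variables with variance at most $2\theta/\Delta$.

For $G_S$, assume that $k$ and $R/\Delta$ stay bounded and that $S$ is nonempty. Apply the Lemma with $u=\sqrt\Delta\,V_S/\|V_S\|$ and $a=\|U_S\|^2/\Delta$, and put $g_*=ru$. Then $\|g_*\|^2\le r_0^2\Delta$ and
\[
(g_*,V)-\sum_i\Lambda\big((B^\dagger g_*)_i\big)\ge\Delta[J(a)-\gamma].
\]
Substitute $\beta g'=(1-\gamma)g_*+\beta g''$ in $G_S$. The change of Gaussian density contributes a term linear in $g''$ to the exponent, and a constant that is at least $-\|g_*\|^2/(2\beta^2)=-O(\sqrt\Delta)$.

Restrict $g''$ to the symmetric event $\beta\|B^\dagger g''\|_\infty\le\Delta^{-1/8}$. Its probability tends to one, since it involves $O(\Delta)$ Gaussian variables with variance at most $\Delta^{-1/2}$. On this event, convexity gives for each of the $O(\Delta)$ relevant indices
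\[
\Lambda\big(\beta(B^\dagger g')_i\big)\le(1-\gamma)\Lambda\big((B^\dagger g_*)_i\big)+\gamma\Lambda\big(\beta(B^\dagger g'')_i/\gamma\big),
\]
and the last term is uniformly $o(1)$. By symmetry, the exponential of the terms linear in $g''$ has conditional mean at least one. Therefore, uniformly in the trajectory and in $S$,
\begin{equation}\label{G}
\ln G_S\ge(1-\gamma)\Delta\big[J(\|U_S\|^2/\Delta)-\gamma\big]-o(\Delta).
\end{equation}
This also holds trivially for empty $S$.

\subsection{The case $\kappa<\infty$}

Fix a finite set $\Theta\subset[0,1/(2c))$, and take $\gamma$ so small that $(1+\gamma)\max\Theta<1/(2c)$. Put $h=\delta^2\Delta$ with $\delta=c\rho/4$. Since $N=O(\Delta^2)$, the conditions \eqref{cond} hold for all $\theta\in\Theta$, and $k$ is bounded. By \eqref{mean}, the sum
\[
\sum_{\theta\in\Theta}\ \sum_{(S,T)}F_TG_S\,e^{-R\Phi_\Delta((1+\gamma)\theta)}
\]
has expectation at most $|\Theta|(R+2)^k=e^{o(R)}$. On the event $W>xR$, we bound it from below by \eqref{F} and \eqref{G}, writing $\|U_T\|^2=x_1R$ and $\|U_S\|^2=yR$. For $0<\kappa<\infty$, Markov's inequality then yields
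\[
\liminf\big[-R^{-1}\ln P(\xi>x)\big]\ge\min\Big\{\max_{\theta\in\Theta}\big[\theta x_1-\Phi((1+\gamma)\theta)\big]+\frac{1-\gamma}\kappa\big[J(\kappa y)-\gamma\big]\Big\}.
\]
The minimum is over $x_1,y\in[0,x]$ with $x_1+y\ge x(1-1/L)$.

Let $\gamma\to0$ and $L\to\infty$, and then let $\Theta$ become dense. The maximum converges to $I(x_1)$ uniformly on $[0,x]$. Since $I$ and $J$ are nondecreasing and $I=0$ on $[0,1]$, the right-hand side tends to $I_\kappa(x)$.

For $\kappa=0$ we have $xR<h$ for large $N$, so no cell is heavy. Then $S$ is empty and $x_1=x$, and the same argument gives $I(x)$.

\subsection{The case $\kappa=\infty$}

If $s=\infty$, then $I_\infty=0$ and there is nothing to prove. Otherwise $I_\infty(x)=\sup_{0\le\theta<1/(2s^2)}[\theta x-\Phi(\theta)]$. By Markov's inequality it suffices to show
\begin{equation}\label{cgf}
\limsup R^{-1}\ln\E e^{\theta W}\le\Phi(\theta),\qquad0\le\theta<1/(2s^2).
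\end{equation}
Choose $L$ and $\gamma$ such that $\theta'=p(1+\gamma)\theta<1/(2s^2)$, where now $p=(L+1)/L$. In \eqref{hs} write $Q_i=\sqrt{2\theta}(B^\dagger g)_i$, and cut the step indices into cells of length $\Delta$.

There are $L+1$ ways to delete every $(L+1)$th cell, and each index survives in $L$ of them. By H\"older's inequality, \eqref{hs} is at most the largest of the $L+1$ quantities $\E_g\exp[p\sum_{\rm surviving}\Lambda(Q_i)]$. The surviving indices form $R/(L+1)+O(1)$ blocks. These blocks are independent, since each $Q_i$ involves only $\Delta$ consecutive entries of $g$.

One block involves at most $(L+1)\Delta$ entries of $g$. By \eqref{gauss}, the event that $|Q_i|\le\rho$ throughout the block contributes at most $e^{(L+1)\Phi_\Delta(\theta')}$ to its expectation. The complementary event has probability $o(1)$. On it we use $\Lambda(q)\le s^2|q|^2/2$. By \eqref{gauss} with $C$ replaced by $s^2$ times the identity, $\exp(ps^2\sum_{\rm block}|Q_i|^2/2)$ has a moment of order $1+\gamma$ that is bounded in $\Delta$. H\"older's inequality thus makes this contribution $o(1)$.

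Multiplying over blocks bounds the upper limit in \eqref{cgf} by $\Phi(\theta')$. Letting $L\to\infty$ and $\gamma\to0$ proves \eqref{cgf}. Since $R\sim N/\Delta$, this completes the proof of Theorem 2.

\section{The stretched-exponential regime}\label{appE}

Here $n\sim N$ and $\Delta=o(\sqrt n)$.

\subsection{Upper bound}

Use the splitting of Appendix \ref{appD} with $h=\delta^2R$, so that $k$ is again bounded. Take $\theta=A\sqrt n/R=A\sqrt{\Delta/R}$, which tends to zero, with a large constant $A$. The conditions \eqref{cond} hold for $\delta=\rho/(6A)$. Moreover, $\Phi_\Delta(\theta)=\theta+O(\theta^2)$ uniformly in $\Delta$.

By \eqref{mean} and \eqref{F}, the probability that a given pair $(S,T)$ occurs with $\|U_T\|^2\ge(1+2\gamma)R$ is at most $2e^{-[\gamma-o(1)]A\sqrt n}$. This is negligible when $A$ is large.

Otherwise \eqref{split} gives $\|V_S\|^2\ge\varepsilon'R$ with $\varepsilon'=\varepsilon-2\gamma-x/L$. The unit sphere of sequences on $S$ has a $\gamma$-net with at most $(3/\gamma)^{dk\Delta}$ points, and one of these points $u$ satisfies $(u,V)\ge(1-\gamma)\sqrt{\varepsilon'R}$. For $q<q_c$ the sequence $q\sqrt\Delta\,B^\dagger u$ has $O(\Delta)$ nonzero entries, all in the ball of radius $q$, on which $\Lambda$ is bounded. Thus (H1) gives
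\[
P\big((u,V)\ge(1-\gamma)\sqrt{\varepsilon'R}\big)\le e^{-q(1-\gamma)\sqrt{\varepsilon'n}+O(\Delta)}.
\]
The numbers of net points and of pairs are $e^{o(\sqrt n)}$. Letting $\gamma\to0$, $L\to\infty$ and $q\uparrow q_c$ proves the upper bound in \eqref{stretched}.

\subsection{Lower bound}

We first note that $\xi\to1$ in probability. The block sum $W_b\ge0$ of Appendix \ref{appC} converges in law to $W^{(L)}$, and both have mean $L$. Hence $\E|W_b-L|\to\E|W^{(L)}-L|=O(\sqrt L)$. Tiling the windows by such blocks and using stationarity gives $\limsup\E|\xi-1|=O(L^{-1/2})$ for every $L$.

Fix a small $\gamma>0$ and choose $q'<q_c<q$ with $q'(1+\gamma)>q$. Take $m$ and $e$ from (H5), and put $z=\sqrt{\varepsilon'n}$, now with $(1-\gamma)^2\varepsilon'>\varepsilon+\gamma$. Let $\Xi=e\cdot(\eta_{\Delta+1}+\cdots+\eta_{\Delta+m})$.

There are $\Delta-m+1$ windows that contain all these steps. The average of $\Delta\,e\cdot V_j$ over them is $\Xi+\Xi'$, where $\Xi'$ is a combination of at most $2\Delta$ other terms $e\cdot\eta_i$ with coefficients in $[0,1]$. Applying (H1) to $q'(\Xi-\Xi')$ gives
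\[
P(\Xi>z,\ \Xi'<-\gamma z)\le e^{-q'(1+\gamma)z+O(\Delta)}=o(e^{-qz}).
\]
By (H5), the event $\Xi+\Xi'>(1-\gamma)z$ therefore has probability at least $\frac12e^{-qz}$. On it, these windows contribute at least
\[
(\Delta-m+1)(1-\gamma)^2z^2/\Delta^2\sim(1-\gamma)^2\varepsilon'R
\]
to $W$. The windows $j>4\Delta$ contribute at least $(1-\gamma)R$ with probability tending to one. By (H4), $P(\xi>1+\varepsilon)\ge(\frac14e^{-qz})^p$ for large $N$. Letting $p\downarrow1$, $\gamma\downarrow0$, $q\downarrow q_c$ and $\varepsilon'\downarrow\varepsilon$ proves Theorem 3.

\section{Verification of the assumptions for diffusing diffusivity}\label{appF}

Given $Y$, the steps are independent centered Gaussian variables with variances $2\int_i^{i+1}Y^2dt$. They are thus stationary and uncorrelated, and the ergodic theorem for $Y^2$ gives (H2).

\emph{(H1).} By the Feynman--Kac formula,
\[
\E e^{\sum_iq_i\eta_i}=\Big(1,\prod_ie^{\mathcal L_{q_i}}1\Big),\qquad\mathcal L_q=\frac{\sigma^2}2\partial_y^2-\frac y\tau\partial_y+q^2y^2,
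\]
with the scalar product of $L^2$ of the stationary law of $Y$. For $|q|<q_c=1/\sqrt{2\tau}$, the operator $\mathcal L_q$ is self-adjoint. It is unitarily equivalent to $1/(2\tau)$ minus a harmonic oscillator Hamiltonian of frequency $\sqrt{1-2\tau q^2}/\tau$. Its top eigenvalue is therefore the function $\Lambda(q)$ of \eqref{dd}, with a spectral gap and a positive eigenfunction. Thus $\|e^{\mathcal L_q}\|=e^{\Lambda(q)}$, which gives (H1). The case $|q_i|=q_c$ follows by monotone convergence.

\emph{(H3).} Let $q_i$ take the value $q^{(l)}$ on the $l$th interval. If all $|q^{(l)}|<q_c$, the spectral gaps and the positive overlaps of the eigenfunctions show that
\[
m^{-1}\ln\E e^{\sum_iq_i\eta_i}\to\sum_l(t_l-t_{l-1})\Lambda(q^{(l)}).
\]
Monotonicity in $|q^{(l)}|$ and (H1) extend this to $|q^{(l)}|=q_c$.

Let $\mu_m$ be the top eigenvalue of the covariance operator $\frac12e^{-|t-t'|/\tau}$ of $Y$ on $[0,m]$. Then $\mu_m\uparrow\tau$, and $\E\exp(q^2\int_0^mY^2dt)=\infty$ when $2q^2\mu_m\ge1$. The limit above is therefore infinite if some $|q^{(l)}|>q_c$. Since $\Lambda$ is lower semicontinuous and $|\Lambda'|$ diverges at $\pm q_c$, the G\"artner--Ellis theorem \cite{dz} gives (H3).

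\emph{(H4).} Condition on the values of $Y$ at both ends of every interval. The events $E_b$ become independent, with probabilities $\pi_b\in[0,1]$ that depend only on the $b$th pair of values. These pairs are jointly Gaussian, and the maximal correlation between pairs $b$ and $b'$ is at most $e^{-|b-b'|\ell/\tau}$. Their joint covariance matrix thus dominates $1-2/(e^{\ell/\tau}-1)$ times its block diagonal, and this factor exceeds $1/p$ for large $\ell$.

Theorem 1(ii) of Ref.~\cite{cdp} states that if the covariance of jointly Gaussian centered vectors dominates $1/p$ times its block diagonal, then $\E\prod_b\pi_b\ge\prod_b(\E\pi_b^{1/p})^p$ for nonnegative functions $\pi_b$ of the individual vectors. Since $\pi_b^{1/p}\ge\pi_b$, (H4) follows.

\emph{(H5).} The sum of $m$ steps has the law of $Z_1(2\int_0^mY^2dt)^{1/2}$, and $\int_0^mY^2dt\ge\mu_mZ_2^2$, with independent standard normal variables $Z_1,Z_2$. Since $\ln P(|Z_1Z_2|>z)\sim-z$, the probability that the sum exceeds $z$ is at least $\exp[-(1+o(1))z/\sqrt{2\mu_m}]$. Finally, $1/\sqrt{2\mu_m}\to q_c$.

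\end{document}
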